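\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Cs{\mathbb{C}^\times}
\def\x{\times}
\def\ox{\otimes}
\def\a{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\bA{\mathbf{A}}
\def\Gad{\mathcal{G}_{ad}}
\def\Tad{T_{ad}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{The Wonderful Embedding of the Loop Group from Its Open Cell}
\author{Claude}
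\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solis embedded the adjoint group of $\Cs\ltimes LG$ in an ind-scheme with the main features of the wonderful compactification of De Concini and Procesi. We give a simpler proof of his structure theorem. The open cell is found by Gaussian elimination, and one torus-valued cocycle compares its translates. This cocycle yields the boundary divisors, the orbits and the toroidal embeddings. The Picard group is computed by restriction to one projective $3$-space for each simple root.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a simple, connected and simply connected complex algebraic group $G$ of rank $r$. A $G$-bundle on a curve with a node is a bundle on the normalization together with a gluing element of $G$, and in a family this element may have no limit. Solis \cite{Solis} observed that when the curve also moves, the group in need of a boundary is the loop group $LG$, extended by loop rotation. He constructed such a boundary and described its structure. The purpose of this paper is to prove his main theorem by a more direct route. We begin with the results on which that theorem is modelled.

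\subsection{Wonderful compactifications}
De Concini and Procesi \cite{DCP} compactified the adjoint group of $G$ by taking its closure in $\P\End V$, where $V$ is irreducible of regular highest weight. The result is smooth and does not depend on $V$. Its boundary has $r$ components with normal crossings, and its Picard group is free of rank $r$. The normal group embeddings that map to it are called toroidal, and they are classified by fans in the negative Weyl chamber. An account of all this is in \cite[Ch.~6]{BK}.

Vinberg \cite{Vinberg} found a torus bundle over the compactification inside an affine monoid. Other group embeddings can be obtained from this monoid by toric base change; see Alexeev and Brion \cite{AB} and Martens and Thaddeus \cite{MT}. More recently Li \cite{Li1,Li2} has built wonderful and toroidal embeddings of reductive group schemes from their open cells, following the method of Weil and Artin for birational group laws.

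\subsection{Loop groups}
Let $LG=G((z))$ and let $\cG$ be the affine Kac--Moody group, a central extension of $\Cs\ltimes LG$. For a regular dominant weight $\la$ of $\cG$, Solis defines
\[
X=\ol{(\cG\x\cG).[id]}\subset \P\big(V(\la)\widehat{\ox}V(\la)^*\big),
\]
with the closure taken in the sense of ind-schemes. The open cell $X_0$ is the locus where the highest weight matrix entry is nonzero. The following is the main theorem of \cite{Solis}.

\begin{mainthm}
The group $\Gad=(\Cs\ltimes LG)/Z(G)$ and the cell $X_0$ are dense and open in $X$. Moreover:
\begin{itemize}
\item[(a)] Different choices of $\la$ give the same $X$.
\item[(b)] The complement of $X_0$ has pure codimension $1$. Its components are $r+1$ Cartier divisors, whose classes form a basis of $\Pic X$.
\item[(c)] The complement of $\Gad$ is a union of divisors $D_0,\dots,D_r$ with normal crossings, and $I\mapsto\bigcap_{i\in I}D_i$ is a bijection from subsets of $[0,r]$ to closures of $\cG\x\cG$-orbits.
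\item[(d)] Equivariant embeddings $X'\to X$ correspond bijectively to Weyl equivariant toric morphisms to the closure of the maximal torus, and also to toric morphisms to the open cell of that closure.
\end{itemize}
\end{mainthm}

As in \cite[\S2.2]{Solis}, the embeddings in (d) are the toroidal ones; see definition \ref{d:tor}. The space $X$ has since been used by Balaji and Pandey \cite{BP}, and Bouthier and Vasserot \cite[App.~A]{BV} have constructed a Vinberg monoid for Kac--Moody groups. We know of no proof of the whole theorem other than the original one.

\subsection{The open cell and its translates}
The proof in \cite{Solis} finds the closed orbits in $\P V$ and $\P V^*$, computes the stabilizers of boundary points, classifies the orbits of a pair of opposite Borel subgroups, and uses this classification to extend sections across the boundary. The vanishing of $\Pic X_0$ is shown there by an argument of Kumar with \'etale cohomology and Chow groups. For (d), a sum of representations is chosen for each cone of a fan. We replace these steps by three observations.
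\begin{enumerate}
\item The factors of a matrix $u^-au$ in the open cell are polynomials in its first column, its first row and $r+1$ minors of size two. The translates of the cell cover $X$ simply because $V(\la)$ is irreducible. This gives (a).
\item Translation multiplies the torus factor of a group element by a cocycle, and this cocycle is regular along the boundary. This gives (c) and (d).
\item Each simple root gives a linear $\P^3$ in $X$. A line bundle of degree zero on all of these has constant transition functions between the translates of $X_0$. This gives the Picard group, without any comparison of Weil and Cartier divisors.
\end{enumerate}

Several ingredients have precedents. Reading $u^-$ and $u$ from the first column and row is the classical method \cite[\S6.1]{BK}, which Solis also follows. In finite type the cocycle describes Vinberg's torus bundle, so our construction in (d) is a version of the base change in \cite{AB,MT}. We write it as a quotient sheaf, as in \cite{Li1,Li2}. Detecting line bundles by their degrees on simple root curves is standard for affine flag varieties \cite[Prop.~10.1]{PR}. For the finite type analogues of the schemes $X_k$ below, the Picard group was found by Brion and Polo \cite{BPo}.

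\subsection{Summary}
Section 2 fixes notation and lists the background facts that we quote. None of them concerns group embeddings, and no result of \cite{Solis} is used. Section 3 carries out steps (1) and (2) and proves the theorem, apart from two propositions. These are proved in section 4, on line bundles, and in section 5, on toroidal embeddings. A short index of notation follows.

\section{Preliminaries on Loop Groups}
In this section we set up the notation and record a lemma on extending equivariant maps. All schemes are over $\C$.

\subsection{Definitions}
From now on the maximal torus $T$, the Weyl group $W$, the simple roots $\a_0,\dots,\a_r$, the fundamental weights $\omega_i$ and the Chevalley generators $e_i,f_i$ are those of $\cG$. Our $\cG,T,W,X$ are called $G^{aff},T^{aff},W^{aff},X^{aff}$ in \cite{Solis}.

Let $\cU\subset G[[z]]$ and $\cU^-\subset G[z^{-1}]$ be the preimages of opposite maximal unipotent subgroups of $G$ under evaluation at $0$ and $\infty$. They lift to subgroups of $\cG$, and we put $\cB=T\cU$. The center of $\cG$ is $Z=\bigcap\ker\a_i$, and $\Gad=\cG/Z$. Let $T$ act on $\bA=\A^{r+1}$ by
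\[
t\cdot(a_0,\dots,a_r)=\big(\a_0(t)^{-1}a_0,\dots,\a_r(t)^{-1}a_r\big).
\]
The orbit of $\mathbf 1=(1,\dots,1)$ is $\Tad=T/Z=\{a_0\cdots a_r\neq0\}$.

The group $\cG^2=\cG\x\cG$ acts on group elements and on matrices by $(g,h)x=gxh^{-1}$. Let $G_i\cong SL_2$ be the subgroup of $\cG$ generated by $\exp(\C e_i)$ and $\exp(\C f_i)$, and let $\dot s_i\in G_i$ represent the simple reflection $s_i$. Let $\Gamma\subset\cG^2(\C)$ be generated by all $G_i\x1$ and $1\x G_i$. Each $\ga\in\Gamma$ is a product of exponentials, so it has a \emph{path}: a morphism $\A^1\to\cG^2$, $s\mapsto\ga_s$, with $\ga_0=1$ and $\ga_1=\ga$.

\subsection{Standard facts}
We use the following results.
\begin{itemize}
\item[(F1)] For a dominant weight $\mu$, let $V(\mu)$ be the irreducible module of highest weight $\mu$ over the affine Lie algebra $\mathfrak g$. It integrates to an action of $\cG(R)$ on $V(\mu)\ox R$, functorial in the $\C$-algebra $R$ \cite[\S13.2]{Kumar}, \cite[\S4]{LS}. Its weights lie in the convex hull of $W\mu$ \cite[Prop.~11.3]{Kac}.

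\item[(F2)] Let $\mathfrak n^\pm_n$ be the sum of the root spaces of height $\pm n$. The logarithm identifies $\cU$ with the affine space $\prod_{n\ge1}\mathfrak n^+_n$, and $\cU^-$ with a union of closed subschemes of $\prod_{n\ge1}\mathfrak n^-_n$. On $V(\mu)$ the matrix of $\exp\xi$ is given by the exponential series \cite[\S\S6.1, 7.3, 13.2]{Kumar}.

\item[(F3)] Multiplication $\cU^-\x T\x\cU\to\cG$ is an open immersion, with image $\Omega$. There is a Birkhoff decomposition $\cG=\bigsqcup_{w\in W}\cU^-w\cB$, and the closure of $\cU^-s_i\cB$ is the union of the cells with $w\ge s_i$ \cite[\S\S6.2, 7.1]{Kumar}, \cite[\S4]{LS}.

\item[(F4)] The ind-scheme $\cG/\cB$ is the union of a chain of Schubert varieties $S_1\subset S_2\subset\cdots$, and these are normal projective varieties \cite{Faltings}, \cite[Thms.~0.2, 0.3]{PR}.

\item[(F5)] If $A$ is a normal domain, then $\Pic A\to\Pic A[s]$ is bijective \cite[Thm.~1]{Swan}.
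\end{itemize}

Choose a basis of weight vectors in $V(\mu)$ beginning with a highest weight vector $v_\mu$, and let $v_\mu^*$ be the first vector of the dual basis. For a matrix $x$ put $\Delta_\mu(x)=\langle v_\mu^*,xv_\mu\rangle$. On the cell $\cU^-w\cB$ this function is nowhere zero if $w\mu=\mu$, and zero otherwise. So for regular $\la$, (F3) gives equalities of subsets of $\cG$:
\begin{equation}\label{eq:cells}
\{\Delta_\la\ne0\}=\Omega,\qquad \{\Delta_{\omega_i}=0\}=\ol{\cU^-s_i\cB}.
\end{equation}
We write $\tau\colon\Omega\to T$ for the middle factor.

For $k\ge1$ let $\cG_k\subset\cG$ be the preimage of $S_k$. It is a Zariski locally trivial $\cB$-bundle over $S_k$, so it is an integral quasi-compact scheme. We have $\cG_k\cap\Omega=\cU_k^-\x T\x\cU$, where $\cU^-_k$ is open in $S_k$ and closed in $\cU^-$. Thus $\cU^-_k$ is a normal affine variety, stable under conjugation by $T$.

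\subsection{Ind-schemes}
An ind-scheme is a functor on $\C$-algebras which is a directed union of schemes, its \emph{stages}, along closed immersions. Open sets, closed sets and line bundles are given by compatible data on the stages. Call an ind-scheme \emph{integral} if the stages can be chosen integral. This property passes to products and to nonempty open subsets, and it implies that any two nonempty open subsets meet. Two morphisms from an integral ind-scheme to a separated one are equal if they agree on a nonempty open subset, because that subset is dense in all large stages. We refer to this principle as \emph{density}.

\begin{lemma}\label{l:extend}
Let $\cG^2$ act on ind-schemes $X'$ and $X''$, with $X''$ separated. Let $O\subset X'$ be an integral open subset whose $\Gamma$-translates cover $X'$, and let $H\subset X'$ be a nonempty stable open subset. If an equivariant morphism $f\colon H\to X''$ extends from $H\cap O$ to $O$, then it extends uniquely to $X'$, and the extension is equivariant.
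\end{lemma}
\begin{proof}
Let $f_O$ be the extension to $O$. Then $\ga f_O\ga^{-1}$ extends $f$ to $\ga O$. Since $H$ meets every $\ga O$, density shows that these maps agree on overlaps, and that the glued map is unique and equivariant.
\end{proof}

\section{The Wonderful Embedding}
This section describes the open cell and the overlaps of its translates, and deduces theorem \ref{thm:main}. Throughout, $\la$ is regular dominant, $V=V(\la)$, $v=v_\la$ and $v^*=v_\la^*$.

\subsection{Construction of $X$}
For dominant $\mu$, the space $V(\mu)\widehat\ox V(\mu)^*$ consists of all matrices in the chosen basis. Its projectivization is the Proj of the polynomial ring in the matrix entries. A matrix is an endomorphism of $V(\mu)$ when each column has finite length. Prescribing a bound for each column defines a closed linear subscheme, and we let $\P_\mu$ be the union of all these subschemes. It is a separated ind-scheme. By (F1), $\cG^2$ acts on it and there is an equivariant map $\cG\to\P_\mu$, $g\mapsto[g]$, which factors through $\Gad$.

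As $\cG_k$ is quasi-compact, its image in $\P_\la$ lies in one stage. Let $X_k$ be the closure of this image, with its reduced structure, and set
\[
X=\bigcup_{k\ge1}X_k,\qquad X_0=X\cap\{\Delta_\la\ne0\}.
\]
Then $X$ is integral and separated. It is $\cG^2$-stable, because $\cG_k\cG_k\cG_k^{-1}$ lies in some $\cG_l$, so that the action maps $\cG_k^2\x X_k$ into $X_l$. Solis takes the closures of the sets $\cG_k\cG_k^{-1}$, for any presentation of $\cG$ by quasi-compact stages. These form a cofinal system, so the ind-scheme is the same.

\subsection{The Open Cell}
\begin{lemma}\label{l:cover}
The translates $\ga X_0$, $\ga\in\Gamma$, cover $X$.
\end{lemma}
\begin{proof}
Let $g$ and $h$ run over the group generated by the $G_i$. The span of the vectors $hv$ is stable under all $e_i$ and $f_i$, so it is $V$. In the same way the covectors $v^*g$ span the restricted dual of $V$. Hence a nonzero matrix $x$, over any extension field, has $\langle v^*,gxhv\rangle\ne0$ for some $g$ and $h$.
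\end{proof}

For $a\in\bA$, let $a_\mu$ be the endomorphism of $V(\mu)$ that acts by $\prod a_i^{n_i}$ on the weight $\mu-\sum n_i\a_i$. Put
\[
C=\cU^-\x\bA\x\cU,\qquad C_k=\cU_k^-\x\bA\x\cU,\qquad c_\mu(u^-,a,u)=u^-a_\mu u .
\]
We have $\Delta_\mu\circ c_\mu=1$, so $c_\mu$ defines a morphism $[c_\mu]\colon C\to\P_\mu$. For $t\in T$ there is an equality of operators on $V(\mu)$:
\begin{equation}\label{eq:gauss}
u^-tu=\mu(t)\,c_\mu(u^-,t\cdot\mathbf 1,u).
\end{equation}

\begin{prop}\label{p:cell}
The map $[c_\la]$ is an isomorphism $C\to X_0$, and $\Gad\to X$ is an open immersion whose image meets $X_0$ in $\{a_0\cdots a_r\ne0\}$.
\end{prop}
\begin{proof}
We claim that the entries of $x=c_\la(u^-,a,u)$ generate the coordinate ring of $C_k$. For a positive root $\beta$, and $\xi\in\mathfrak g_{-\beta}$, $\xi'\in\mathfrak g_\beta$, the invariant form satisfies
\[
\langle v^*,\xi'\xi v\rangle=\langle v^*,[\xi',\xi] v\rangle=(\la|\beta)(\xi'|\xi)
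\]
by \cite[Thm.~2.2]{Kac}. This pairing is perfect, since $\la$ is regular. So the maps $\xi\mapsto\xi v$ on $\mathfrak n_n^-$ and $\xi'\mapsto v^*\xi'$ on $\mathfrak n^+_n$ are injective.

Write $u^-=\exp\sum\xi_n$ with $\xi_n\in\mathfrak n^-_n$. The first column of $x$ is $u^-v$. Its component at depth $n$ below $\la$ is $\xi_nv$ plus a polynomial in $\xi_1,\dots,\xi_{n-1}$. By induction, every $\xi_n$ is a polynomial in the first column. In the same way the coordinates of $u$ are polynomials in the first row $v^*u$. Finally, $u$ and $a_\la$ preserve the plane
\[
P_i=V_\la\oplus V_{\la-\a_i}=\C v\oplus\C f_iv,
\]
so the diagonal block of $x$ on $P_i$ has the form
\[
\begin{pmatrix}1&0\\ *&1\end{pmatrix}
\begin{pmatrix}1&0\\0&a_i\end{pmatrix}
\begin{pmatrix}1&*\\0&1\end{pmatrix}.
\]
Its determinant is $a_i$. This proves the claim.

Thus $[c_\la]$ is a closed immersion of $C_k$ into the affine chart $\{\Delta_\la\neq0\}$. By \eqref{eq:gauss}, the dense subset $\cG_k\cap\Omega$ of $\cG_k$ maps onto the dense subset $\{a_0\cdots a_r\ne0\}$ of the integral scheme $C_k$. Hence $C_k=X_k\cap X_0$, and $C=X_0$.

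By \eqref{eq:cells}, the preimage of $X_0$ in $\Gad$ is $\Omega/Z=\cU^-\x\Tad\x\cU$. So $\Gad\to X$ is an open immersion over $X_0$, and then everywhere by lemma \ref{l:cover}.
\end{proof}

We identify $X_0$ with $C$. We write $a\colon X_0\to\bA$ for the projection, and regard $\bA$ as the closed subscheme $1\x\bA\x1$. Let
\[
\cR=\{(\ga,x)\in\cG^2\x X_0:\ \ga x\in X_0\}.
\]

\begin{prop}\label{p:cocycle}
There is a morphism $\kappa\colon\cR\to T$ such that
\begin{align}
\tau(\ga g)&=\kappa(\ga,[g])\,\tau(g),\label{eq:tau}\\
a(\ga x)&=\kappa(\ga,x)\cdot a(x),\label{eq:a}\\
\kappa(\ga'\ga,x)&=\kappa(\ga',\ga x)\,\kappa(\ga,x),\label{eq:cocycle}
\end{align}
whenever $g,\ga g\in\Omega$ and $x,\ga x,\ga'\ga x\in X_0$.
\end{prop}
\begin{proof}
For dominant $\mu$ define a regular function on $\cG^2\x X_0$ by
\[
F_\mu(\ga,x)=\Delta_\mu(\ga\, c_\mu(x)).
\]
If $g$ and $\ga g$ lie in $\Omega$, then \eqref{eq:gauss} gives $F_\mu(\ga,[g])=\mu\big(\tau(\ga g)\tau(g)^{-1}\big)$. By density,
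\begin{equation}\label{eq:mult}
F_{\mu+\nu}=F_\mu F_\nu
\end{equation}
on all of $\cG^2\x X_0$. Now $\cR=\{F_\la\ne0\}$, and $F_\mu$ divides $F_\la^n$ once $n\la-\mu$ is dominant. So every $F_\mu$ is a unit on $\cR$. The dominant weights generate the character group of $T$, so $\mu\mapsto F_\mu$ extends to a homomorphism from that group to $\cO(\cR)^\x$. This is a morphism $\kappa\colon\cR\to T$ satisfying \eqref{eq:tau}. For $x=[g]$ we have $a(x)=\tau(g)\cdot\mathbf 1$, so \eqref{eq:a} and \eqref{eq:cocycle} follow from \eqref{eq:tau}. By density they hold for all $x$.
\end{proof}

\subsection{Properties of the Embedding}
Let $Z'\subset Z$ be any closed subgroup, and put $H=\cG/Z'$ and $T_H=T/Z'$. Examples of $H$ are $\Gad$, $\Cs\ltimes LG$ and $\cG$. Toric varieties will be normal, separated and locally of finite type, so their fans may be infinite. A \emph{toric morphism} from a toric variety for $T_H$ to one for $\Tad$ is a morphism extending $T_H\to\Tad$. Let $\ol{\Tad}$ be the closure of $\Tad$ in $X$. Its open cell $\ol{\Tad}\cap X_0$ is $\bA$.

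\begin{definition}\label{d:tor}
A \emph{toroidal embedding} of $H$ is an ind-scheme $X'$ with an action of $\cG^2$, containing $H$ equivariantly as a dense open subset, such that
\begin{itemize}
\item[(i)] $X'$ is normal, in the sense that it is locally a directed union of normal schemes;
\item[(ii)] $H\to\Gad$ extends to an equivariant morphism $p\colon X'\to X$ which is representable by schemes, separated and locally of finite type.
\end{itemize}
Isomorphisms of embeddings are required to be the identity on $H$, and isomorphisms of toric varieties to be the identity on $T_H$.
\end{definition}

\begin{thm}\label{thm:main}
The open subsets $\Gad$ and $X_0\cong\cU^-\x\bA\x\cU$ are dense in $X$, and the following hold.
\begin{itemize}
\item[(a)] The pair $(X,X_0)$ does not depend on $\la$, up to a unique isomorphism extending the identity of $\Gad$. This isomorphism is equivariant.
\item[(b)] $X-X_0$ has pure codimension $1$ in each $X_k$. It is the union of irreducible Cartier divisors $E_0,\dots,E_r$, whose classes form a basis of $\Pic X$.
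\item[(c)] $X-\Gad$ is the union of irreducible Cartier divisors $D_0,\dots,D_r$. They have normal crossings: in each chart $\ga X_0$ they are the coordinate hyperplanes of the factor $\bA$. The map $I\mapsto\bigcap_{i\in I}D_i$ is a bijection from subsets of $[0,r]$ to closures of $\cG^2$-orbits of complex points.
\item[(d)] Taking the preimages of $\ol{\Tad}$ and of $\bA$ gives bijections between the isomorphism classes of toroidal embeddings $X'\to X$ of $H$, of $W$-equivariant toric morphisms $\ol T{}'\to\ol{\Tad}$, and of toric morphisms $Y\to\bA$.
\end{itemize}
\end{thm}

\begin{proof}
The first sentence follows from proposition \ref{p:cell}, since $X$ is integral.

(a) Let $\mu$ be dominant. By \eqref{eq:gauss}, $[c_\mu]$ extends the map $\Gad\to\P_\mu$ over $X_0$. Lemmas \ref{l:extend} and \ref{l:cover} then give an equivariant extension
\[
\pi_\mu\colon X\to\P_\mu ,
\]
which sends $X_k$ into the closure of the image of $\cG_k$. If $\mu$ is regular, $\pi_\mu$ therefore maps $X$ to the embedding defined by $\mu$. Exchanging $\la$ and $\mu$ gives a map in the other direction, and the two are inverse by density. On the open cells, $\pi_\mu$ is the identity of $C$.

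(b) By (a) we may take $\la=\sum\omega_i$. Let $E_i$ be the pullback of the hyperplane $\Delta_{\omega_i}=0$ under $\pi_{\omega_i}$. In the chart $\ga X_0$ its equation is $F_{\omega_i}(\ga,\cdot)$. By \eqref{eq:mult} we have $F_\la=\prod F_{\omega_i}$, so $X-X_0=\bigcup E_i$. Each $X_k$ is integral and meets $X_0$, so $E_i$ cuts out a Cartier divisor on it.

To see that these divisors have pure codimension $1$, we reduce to finite type. The scheme $X_k$ is stable under $\cU$ on the right, and every conjugate of $\cU$ in $\Gad$ contains a congruence subgroup. So the closed subscheme $\ga^{-1}X_k\cap X_0$ of some $C_l$ is stable under a congruence subgroup $\cU'\subset\cU$. It is therefore the product of a variety with the affine space $\cU'$. An equation involves only finitely many coordinates of $\cU'$, so Krull's principal ideal theorem applies.

Next we show that $E_i$ is irreducible. Choose a path to $\ga\in\Gamma$ and consider
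\[
m\colon \A^1\x C_k\to X,\qquad m(s,x)=\ga_sx .
\]
The equation $f=F_{\omega_i}(\ga_s,x)$ of $m^{-1}(E_i)$ equals $1$ at $s=0$, so none of the prime elements $a_j$ divides it. Hence $a_0\cdots a_r$ is not a zero divisor modulo $f$, and $m^{-1}(E_i\cap\Gad)$ is dense in $m^{-1}(E_i)$. The images of the maps $m$ cover $X$, so $E_i\cap\Gad$ is dense in $E_i$. By \eqref{eq:cells}, $E_i$ is the closure of the image of the irreducible set $\cU^-s_i\cB$. The statement about $\Pic X$ is proposition \ref{p:pic} below.

(c) By \eqref{eq:a}, the functions $a_i(\ga x)$ and $a_i(x)$ differ by a unit on $\cR$. So the equations $a_i\circ\ga^{-1}$ on the charts $\ga X_0$ define a $\cG^2$-stable Cartier divisor $D_i$. These divisors have the stated local form, and their union is $X-\Gad$ by proposition \ref{p:cell}.

Let $O_I$ be the stable set of complex points that lie on $D_i$ exactly for $i\in I$. A point of $O_I$ can be moved into $X_0$ by lemma \ref{l:cover}, then into $\bA$ by $\cU^-\x\cU$, and then by $T$ to the point with $a_i=0$ for $i\in I$ and $a_i=1$ otherwise. So the sets $O_I$ are exactly the orbits. In every chart $O_I$ is dense in $\bigcap_{i\in I}D_i$, and these intersections are distinct. In particular $D_i$ is the closure of an orbit of the integral group $\cG^2$, so it is irreducible.

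(d) This is proposition \ref{p:toroidal} below.
\end{proof}

\begin{rmk}
The proof of (c) shows that each complex point of $X$ is the limit of a translated one parameter subgroup of $\Tad$. So one gets the same points if closures are defined by limits along curves, as in \cite[\S3.1]{Solis}.
\end{rmk}

\section{Line Bundles}
In this section we finish the proof of theorem \ref{thm:main}(b). We keep $\la=\sum\omega_i$, and we put $o=(1,0,1)=[v\ox v^*]\in X_0$.

\subsection{The Picard group of the open cell}
The next lemma is the classical argument for positively graded normal domains. It is the algebraic form of the contractibility used by Kumar in \cite{Solis}.

\begin{lemma}\label{l:contract}
Every unit on $X_0$ is constant, and every line bundle on $X_0$ is trivial.
\end{lemma}
\begin{proof}
For $s\ne0$ the map $\exp\sum\xi_n\mapsto\exp\sum s^n\xi_n$ on $\cU^-$ is conjugation by an element of $T$. So the closed subvariety $\cU_k^-\subset\prod\mathfrak n_n^-$ has a homogeneous ideal, and
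\[
h_s\Big(\exp\sum\xi_n,\ a,\ \exp\eta\Big)=\Big(\exp\sum s^n\xi_n,\ sa,\ \exp s\eta\Big)
\]
defines a morphism $\A^1\x C_k\to C_k$. Here $h_1$ is the identity and $h_0$ is constant with value $o$. The ring $A=\cO(C_k)$ is a polynomial ring over $\cO(\cU_k^-)$, so it is a normal domain. Thus $A[s]^\x=A^\x$, and $\Pic A[s]=\Pic A$ by (F5). It follows that $h_0^*=h_1^*$ on units and on line bundles, which proves the lemma for $C_k$.

Given a line bundle on $X_0$, fix a nonzero vector in its fiber at $o$. On each $C_k$ this vector extends to a unique nowhere vanishing section. By uniqueness these sections are compatible.
\end{proof}

\subsection{The Picard group of $X$}
Since $\la(\a_i^\vee)=1$, the only weights of $V$ of the form $\la-n\a_i$ are $\la$ and $s_i\la=\la-\a_i$, and $P_i$ is the standard representation of $G_i$. So the $i$-th unit vector of $\bA$ is represented by the projection of $V$ onto $P_i$. Its orbit under $G_i\x1$ is $PGL(P_i)$. The closure of this orbit is a linear space
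\[
\Pi_i=\P\End(P_i)\cong\P^3
\]
contained in $X$. For a line bundle $L$ on $X$, let $d_i(L)$ be its degree on $\Pi_i$. The orbits of $o$ under $G_i\x1$ and $1\x G_i$ are the lines $\P(P_i\ox v^*)$ and $\P(v\ox P_i^*)$ of $\Pi_i$, so $L$ has degree $d_i(L)$ on both.

\begin{lemma}\label{l:twocharts}
Suppose $d_i(L)=0$, and let $\sigma$ be $(\dot s_i,1)$ or $(1,\dot s_i)$. Then any trivializations of $L$ on $X_0$ and on $\sigma X_0$ have constant ratio.
\end{lemma}
\begin{proof}
Take $\sigma=(\dot s_i,1)$. For $x\in X_0$ let $y(x)$ be the coefficient of $f_iv$ in $c_\la(x)v$. Then $X_0\cap\sigma X_0=\{y\ne0\}$. Left multiplication by $\exp(tf_i)$ adds $t$ to $y$, so with $N=\{y=0\}$ we have
\[
X_0\cong\A^1\x N,\qquad X_0\cap\sigma X_0\cong\Cs\x N .
\]
Units on $N$ pull back to units on $X_0$, so they are constant. The ratio $\phi$ of the two trivializations is therefore constant on each slice $t\x N$. On each stage it is a Laurent polynomial in $t$, so $\phi(t,n)=\phi(t,o)$ identically.

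The line $\ell=\P(P_i\ox v^*)$ meets $X_0$ in $\A^1\x o$. It is $\sigma$-stable, so it also meets $\sigma X_0$ in an affine line. Since $L|_\ell$ is trivial, both trivializations restrict to constant multiples of one trivialization of $L|_\ell$. Hence $\phi(t,o)$ is constant.

For $\sigma=(1,\dot s_i)$ use $y(x)=\langle v^*,c_\la(x)f_iv\rangle$, right multiplication by $\exp(te_i)$, and $\ell=\P(v\ox P_i^*)$.
\end{proof}

\begin{prop}\label{p:pic}
The map $(d_0,\dots,d_r)\colon\Pic X\to\Z^{r+1}$ is an isomorphism, and $d_i(\cO(E_j))=\delta_{ij}$.
\end{prop}
\begin{proof}
We have $\cO(E_j)=\pi_{\omega_j}^*\cO(1)$ and
\[
\pi_{\omega_j}\big(\exp(tf_i)\,o\big)=\big[(v_{\omega_j}+tf_iv_{\omega_j})\ox v_{\omega_j}^*\big].
\]
This is constant for $i\ne j$ and parametrizes a line for $i=j$. So $d_i(\cO(E_j))=\delta_{ij}$, and it remains to prove injectivity.

Suppose that all $d_i(L)$ vanish. Degrees are constant along a path, so all $d_i(\ga^*L)$ vanish for $\ga\in\Gamma$. By lemma \ref{l:contract}, $L$ has a trivialization $\theta_\ga$ on each $\ga X_0$, unique up to a scalar. Write $\ga\sim\ga'$ if $\theta_\ga/\theta_{\ga'}$ is constant. By density this is an equivalence relation.

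The group $\Gamma$ is generated by the elements
\[
(\exp tf_i,1),\quad(1,\exp te_i),\quad(\dot s_i,1),\quad(1,\dot s_i).
\]
For each of these generators $\sigma$ and each $\ga$ we have $\ga\sim\ga\sigma$. Indeed, the first two kinds preserve $X_0$, and for the last two we apply lemma \ref{l:twocharts} to $\ga^*L$. Hence every $\ga$ is equivalent to $1$. Rescale each $\theta_\ga$ so that $\theta_\ga/\theta_1=1$. By density the $\theta_\ga$ then agree on all overlaps, and they trivialize $L$.
\end{proof}

\section{Toroidal Embeddings}
In this section we prove theorem \ref{thm:main}(d). The idea is to replace the factor $\bA$ of the open cell by a toric variety and to glue the translates with $\kappa$.

\subsection{The closure of the torus}
The group $W$ acts on $\ol{\Tad}$ by conjugation.

\begin{lemma}\label{l:torus}
The $W$-translates of $\bA$ cover $\ol{\Tad}$. In particular $\ol{\Tad}$ is a toric variety.
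\end{lemma}
\begin{proof}
A point of $\ol{\Tad}$ is represented by a matrix acting on each weight space $V_\nu$ by a scalar $x_\nu$. Choose $\nu$ with $x_\nu\ne0$. By (F1) there is a finite relation $n\nu=\sum n_w\,w\la$ with integers $n_w\ge0$ and $n=\sum n_w>0$. The homogeneous equation $x_\nu^n=\prod x_{w\la}^{n_w}$ holds on $\Tad$, and so on its closure. Hence some $x_{w\la}$ is nonzero, which says that the point lies in the translate of $\bA$ by $w$.
\end{proof}

\subsection{The classification}
\begin{prop}\label{p:toroidal}
For a toroidal embedding $p\colon X'\to X$ of $H$, the schemes $Y=p^{-1}(\bA)$ and $\ol T{}'=p^{-1}(\ol{\Tad})$ are toric varieties for $T_H$. Every toric morphism to $\bA$, and every $W$-equivariant toric morphism to $\ol{\Tad}$, arises in this way from an embedding that is unique up to isomorphism.
\end{prop}
\begin{proof}
\emph{The toric variety $Y$.} The action gives an isomorphism
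\begin{equation}\label{eq:slice}
\cU^-\x Y\x\cU\ \cong\ p^{-1}(X_0).
\end{equation}
Its inverse sends a point $x'$ over $(u^-,a,u)$ to $(u^-,(u^-)^{-1}x'u^{-1},u)$. By (ii), $Y$ is a separated scheme locally of finite type. It is a retract of $p^{-1}(X_0)$, so by (i) each of its local rings is a retract of a normal domain. Such a retract is again a normal domain. The dense open set $H$ meets \eqref{eq:slice} in $\cU^-\x T_H\x\cU$, so $T_H$ is dense and open in $Y$. The group $T\x1$ preserves $Y$, and by density it acts through $T_H$. Thus $Y\to\bA$ is a toric morphism.

\emph{Uniqueness.} Suppose that $X'$ and $X''$ give the same $Y$. By \eqref{eq:slice}, the identity of $H$ extends to an isomorphism between the preimages of $X_0$, and these are integral. Lemma \ref{l:extend}, applied in both directions, gives $X'\cong X''$.

\emph{Existence.} Given a toric morphism $Y\to\bA$, put $C_Y=X_0\x_{\bA}Y=\cU^-\x Y\x\cU$. On the $R$-points of $\cG^2\x C_Y$ define
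\[
(\ga,x,y)\sim(\ga',x',y')\quad\text{if}\quad \ga x=\ga'x'\ \text{ and }\ y'=\kappa(\ga'^{-1}\ga,x)\cdot y .
\]
By \eqref{eq:cocycle} this is an equivalence relation. Let $X'$ be the quotient sheaf in the Zariski topology. The group $\cG^2$ acts on it through the first entry, and $p(\ga,x,y)=\ga x$ is an equivariant map to $X$.

If $\ga x\in X_0$, then $(\ga x,\kappa(\ga,x)\cdot y)$ lies in $C_Y$ by \eqref{eq:a}. It gives the unique triple equivalent to $(\ga,x,y)$ with first entry $1$. Hence $p^{-1}(X_0)=C_Y$. By translation, $p$ is a base change of $Y\to\bA$ over every chart $\ga X_0$. So (ii) holds, and $X'=\bigcup p^{-1}(X_k)$ is an ind-scheme. Condition (i) holds because the schemes $\cU_k^-\x Y\x\cU$ are normal.

The triples with $y\in T_H$ define a dense open subset of $X'$. They are the triples $(\ga,[g],\tau(g))$ with $g\in\Omega/Z'$. By \eqref{eq:tau}, two of them are equivalent exactly when $\ga g=\ga'g'$. So this open subset is $H$, and $X'$ is a toroidal embedding with $p^{-1}(\bA)=Y$.

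\emph{The Weyl group.} The normalizer of $T$ acts on $\ol T{}'=p^{-1}(\ol{\Tad})$ by conjugation. By lemma \ref{l:torus} the translates of $Y$ cover $\ol T{}'$, so it is a toric variety. By density the action factors through $W$, and the map to $\ol{\Tad}$ is equivariant. Conversely, the source of any $W$-equivariant toric morphism to $\ol{\Tad}$ is covered by the $W$-translates of the preimage of $\bA$, so it is determined by that preimage. Thus $\ol T{}'\mapsto Y$ is injective on isomorphism classes. We have shown that the composite $X'\mapsto\ol T{}'\mapsto Y$ is bijective, so both maps are.
\end{proof}

\begin{rmk}
The cone of $\bA$ is the negative Weyl chamber, so the toric morphisms $Y\to\bA$ correspond to the fans supported in that chamber. The statement of (d) in \cite{Solis} combines Weyl equivariance with the target $\bA$. Since $W$ acts on $\ol{\Tad}$ and not on $\bA$, we have proved the statement for both targets. Conditions (i) and (ii) express for ind-schemes the usual requirement that an embedding be a normal variety. They cannot be weakened: by \eqref{eq:slice}, they hold for every equivariant $X'\to X$ in which the preimage of $\bA$ is a toric variety.
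\end{rmk}

\section*{Index of Notation}
\noindent
\begin{tabular}{@{}lll@{}}
$\cG$, $\Gad$, $\cG^2$ & affine Kac--Moody group, its adjoint group, $\cG\x\cG$ & \S2.1\\
$G_i$, $\Gamma$ & simple root $SL_2$'s, and the subgroup of $\cG^2$ they generate & \S2.1\\
$\bA$ & $\A^{r+1}$, with coordinates $a_i=\a_i^{-1}$ on $\Tad$ & \S2.1\\
$\Omega$, $\tau$ & open cell $\cU^-T\cU$ of $\cG$, and its projection to $T$ & \S2.2\\
$\Delta_\mu$ & highest weight matrix entry on $V(\mu)$ & \S2.2\\
$X$, $X_k$, $X_0$ & the embedding, its stages ($k\ge1$), its open cell & \S3.1\\
$C$, $C_k$, $c_\mu$ & $\cU^-\x\bA\x\cU$, its stages, its map to $\End V(\mu)$ & \S3.2\\
$P_i$ & the plane $V_\la\oplus V_{\la-\a_i}$ & \S3.2\\
$\kappa$, $F_\mu$ & the cocycle, and the extension of $\mu\circ\kappa$ to $\cG^2\x X_0$ & \S3.2\\
$\pi_\mu$ & the equivariant map $X\to\P_\mu$ & \S3.3\\
$D_i$, $E_i$ & components of $X-\Gad$ and of $X-X_0$ & \S3.3
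\end{tabular}

\end{document}
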